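\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Rec}[equation]{Recollection}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Loc}{Loc}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\Afp}{\cA^{\mathrm{fp}}}
\newcommand{\AB}{\bar{\cA}_{\cB}}
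\newcommand{\AC}{\bar{\cA}_{\cC}}
\newcommand{\EB}{E_{\cB}}
\newcommand{\EC}{E_{\cC}}
\newcommand{\MT}{\mathrm{Mod}\text{-}\cT^c}
\newcommand{\MF}{\mathrm{Mod}\text{-}\cF^c}
\newcommand{\unit}{\mathbf{1}}

\begin{document}

\title[Homological residue fields via vanishing of morphisms]{Computing homological residue fields\\ via vanishing of morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, direct proof of the theorem of Balmer and Cameron that a monoidal exact functor to a tensor-triangulated field, with right adjoint~$U$, determines a homological prime whose pure-injective object is a direct summand of~$U(\unit)$. Both assertions come from one vanishing criterion for morphisms with compact target.
\end{abstract}

\subjclass[2020]{18G80; 18E10, 18M05}
\keywords{Tensor-triangular geometry, homological residue field, pure-injective}

\maketitle

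\section{Introduction}

A big tensor-triangulated category~$\cT$ can be probed by residue fields of two kinds. The concrete ones are exact functors $F\colon\cT\to\cF$ to a tensor-triangulated field (or tt-field), such as base change to a residue field of a commutative ring, or Morava $K$-theory. The abstract ones are the homological residue fields $\cT\to\AB$ of~\cite{BKS,Bal20a}. These take values in abelian categories and are indexed by the homological primes~$\cB$. Each of them comes with a pure-injective object $\EB$ of~$\cT$, which lifts the injective hull of the unit of~$\AB$.

Balmer and Cameron~\cite{BC} showed how to compute the abstract data from the concrete. Their main result, which identifies $\EB$ with a residue field in commutative algebra and with a Morava $K$-theory in topology, is the following \cite[Lemma~2.2 and Theorem~3.1]{BC}. We write $\hat F\colon\MT\to\MF$ for the functor induced by~$F$ on module categories.

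\begin{Thm*}[Corollary~\ref{cor:prime} and Theorem~\ref{thm:summand}]
Let $\cF$ be a tt-field and let $F\colon\cT\to\cF$ be exact and monoidal, not necessarily symmetric, with a right adjoint~$U$. The finitely presented modules killed by~$\hat F$ form a homological prime~$\cB$. The object $U(\unit)$ is pure-injective and has $\EB$ as a direct summand.
\end{Thm*}

The proof in~\cite{BC} has three parts. It takes from~\cite[\S\,6]{BKS} a diagram of four adjunctions connecting $\cT$, $\cF$, $\MT$, $\MF$ and~$\AB$. It quotes the maximality of~$\cB$ from~\cite[Appendix~A]{Bal20b}. Finally it uses~\cite[Lemma~6.12]{BKS} to see that $U(\unit)$ becomes injective in~$\AB$, so that it contains the injective hull of the unit.

We replace all three by one observation, Lemma~\ref{lem:key}. Let $\cC$ be \emph{any} proper Serre $\otimes$-ideal containing~$\cB$, and let $g$ be a morphism of~$\cT$ with compact target. Then
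\[
g\text{ vanishes in }\AC\quad\Longleftrightarrow\quad F(g)=0.
\]
The right-hand side does not mention~$\cC$, so $\cB$ is maximal. Applied to the fibre of $\unit\to\EB$, the criterion provides a retraction $F(\EB)\to\unit$, and the adjoint $\EB\to U(\unit)$ of this retraction is the split monomorphism we want. No functor between $\AB$ and $\MF$ is constructed, and the splitting needs no property of~$U(\unit)$ other than the adjunction. What we quote is the general setup of module categories and the construction of~$\EB$. Everything about~$F$ is proved below.

The individual tools have precedents. Lemma~\ref{lem:kernel} is known \cite[Propositions~6.17 and~A.6]{BKS}, and we include a proof. Killing morphisms by tensoring with~$\EC$ is the method of~\cite[\S\,3]{BKS}, and testing a larger ideal against its own pure-injective is the idea behind the maximality arguments of~\cite{BKS,Bal20b}. For tt-functors with arbitrary big target, Balmer~\cite[Lemma~5.6 and Theorem~5.10]{Bal20b} proves both maximality and a summand statement, and Bird and Williamson~\cite{BW} reprove maximality by means of definable subcategories and the projection formula. Our contribution is to obtain the whole theorem above from a single criterion.

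\smallbreak

Balmer and Cameron also describe the category $\AB$ itself \cite[Theorem~4.2]{BC}; see~\cite{CS} for explicit computations based on this description.

\begin{Thm*}[Theorem~\ref{thm:comodules}]
In the same situation, $\AB$ is equivalent to the category of comodules over the comonad $\widehat{FU}$ on~$\MF$.
\end{Thm*}

We include this for completeness. It needs only Lemma~\ref{lem:kernel} and Beck's theorem, which we apply just as in~\cite{BC}.

\smallbreak
Section~\ref{sec:background} fixes notation and computes the kernel of~$\hat F$. The main theorem is proved in Section~\ref{sec:summand} and the comodule description in Section~\ref{sec:comodules}.

\section{Background on modules and residue fields}
\label{sec:background}

A \emph{big tt-category} is a compactly generated tensor-triangulated category~$\cT$ whose compact objects are exactly the rigid ones. They form the subcategory~$\cT^c$. A \emph{tt-field} \cite[Definition~1.1]{BKS} is a non-zero big tt-category in which every object is a coproduct of compact objects and $Y\otimes-$ is faithful for every $Y\neq0$.

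\begin{Rec}
\label{rec:modules}
Let $\cA=\MT$ be the Grothendieck category of contravariant additive functors from $\cT^c$ to abelian groups. For $X\in\cT$ put $\hat X=\Hom_{\cT}(-,X)|_{\cT^c}$. We use the following standard facts; see~\cite[\S\,2]{BKS}.
\begin{enumerate}[\rm(a)]
\item
The $\hat x$ with $x\in\cT^c$ generate~$\cA$. The finitely presented modules, that is, the cokernels of the maps $\hat f$ with $f$ in~$\cT^c$, form an abelian subcategory~$\Afp$. Completing $f$ to an exact triangle shows that each of them has the form $\im(\hat g)$ for a morphism $g$ of~$\cT^c$.
\item
Day convolution is a colimit-preserving tensor product on~$\cA$ that restricts to~$\Afp$. The functor $X\mapsto\hat X$ is homological, monoidal and coproduct-preserving, and every $\hat X$ is flat.
\item
Every coproduct-preserving homological functor from $\cT$ to a Grothendieck category extends along $X\mapsto\hat X$ to an exact colimit-preserving functor on~$\cA$, unique up to isomorphism \cite[Corollary~2.4]{Kra}.
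\end{enumerate}
A morphism $\varphi$ of~$\cT$ is a \emph{phantom} if $\hat\varphi=0$. An object is \emph{pure-injective} if every phantom with that target is zero.
\end{Rec}

\begin{Rec}
\label{rec:quotients}
Let $\cC\subseteq\Afp$ be a Serre $\otimes$-ideal and $\Loc(\cC)\subseteq\cA$ the localizing subcategory that it generates. Write $Q\colon\cA\to\AC:=\cA/\Loc(\cC)$ for the Gabriel quotient, and put $\bar X=Q(\hat X)$ and $\bar g=Q(\hat g)$. By \cite[Proposition~2.13, Corollary~2.18 and Construction~3.1]{BKS} we have the following.
\begin{enumerate}[\rm(a)]
\item
The functor $X\mapsto\bar X$ is homological and monoidal. Also $\Loc(\cC)\cap\Afp=\cC$, so $\bar\unit\neq0$ when $\cC$ is proper.
\item
There is a pure-injective $\EC\in\cT$ with a morphism $\eta\colon\unit\to\EC$ such that $\bar\eta$ is an injective hull of~$\bar\unit$ and such that, for all $X\in\cT$, the map $g\mapsto\bar g$ is a bijection
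\begin{equation}
\label{eq:hom}
\Hom_{\cT}(X,\EC)\xrightarrow{\ \sim\ }\Hom_{\AC}(\bar X,\bar E_{\cC}).
\end{equation}
\end{enumerate}
The properties in~(b) define $\EC$ up to isomorphism. A \emph{homological prime} is a maximal proper Serre $\otimes$-ideal of~$\Afp$, and its \emph{homological residue field} is the corresponding functor $X\mapsto\bar X$.
\end{Rec}

\begin{Hyp}
\label{hyp:F}
For the rest of the paper, $\cT$ is a big tt-category, $\cF$ is a tt-field, and $F\colon\cT\to\cF$ is an exact (strong) monoidal functor with right adjoint~$U$ and counit~$\varepsilon$. No compatibility with the symmetries is required. We identify $F(\unit)$ with~$\unit$.

As a left adjoint, $F$ preserves coproducts. As a monoidal functor, it preserves rigid objects, hence compact ones. Recollection~\ref{rec:modules}\,(c) gives an exact colimit-preserving functor $\hat F\colon\cA\to\MF$ with $\hat F(\hat X)\cong\widehat{FX}$ naturally in $X\in\cT$. We set
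\[
\cB:=\Ker(\hat F)\cap\Afp.
\]
By exactness, $\hat F(\im\hat g)\cong\im\widehat{Fg}$ for every morphism $g$ of~$\cT$. In particular, by Yoneda,
\begin{equation}
\label{eq:B}
\im(\hat g)\in\cB\iff F(g)=0,\qquad\text{for $g$ in $\cT^c$.}
\end{equation}
\end{Hyp}

\begin{Lem}
\label{lem:kernel}
The subcategory $\cB$ is a proper Serre $\otimes$-ideal, and $\Ker(\hat F)=\Loc(\cB)$.
\end{Lem}

\begin{proof}
The kernel of~$\hat F$ is localizing, so $\cB$ is Serre and $\Loc(\cB)\subseteq\Ker(\hat F)$. It is proper because $F(\unit)\neq0$. For $z\in\cT^c$ we have $\hat z\otimes\im(\hat g)\cong\im(\widehat{z\otimes g})$, and $F(g)=0$ implies $F(z\otimes g)=0$. So $\hat z\otimes\cB\subseteq\cB$ by~\eqref{eq:B}. Every object of $\Afp$ is a quotient of some~$\hat z$, hence $\cB$ is a $\otimes$-ideal.

Suppose that $\hat F(M)=0$, and let $m\colon\hat x\to M$ with $x$ compact. The kernel of $m$ is the directed union of the $\im(\hat f)$, for $f\colon y\to x$ in~$\cT^c$ with $m\hat f=0$. Applying~$\hat F$, we find that $\widehat{Fx}$ is the directed union of the $\im(\widehat{Ff})$. Since $Fx$ is compact, one of these contains $\id_{Fx}$ and is therefore all of~$\widehat{Fx}$. For that~$f$, the module $\coker(\hat f)$ belongs to~$\cB$, and $m$ factors through it. Thus $M$ is a quotient of a coproduct of objects of~$\cB$.
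\end{proof}

\section{The pure-injective $\EB$ as a summand}
\label{sec:summand}

We now compare vanishing in $\cF$ with vanishing in the quotients of~$\cA$.

\begin{Lem}
\label{lem:key}
Let $\cC\subsetneq\Afp$ be a Serre $\otimes$-ideal containing~$\cB$, and let $g\colon X\to y$ be a morphism of~$\cT$ with $y$ compact. Then $\bar g=0$ in~$\AC$ if and only if $F(g)=0$.
\end{Lem}

\begin{proof}
If $F(g)=0$ then $\im(\hat g)\in\Ker(\hat F)=\Loc(\cB)\subseteq\Loc(\cC)$, so $\bar g=0$. This implication does not use compactness of the target. It therefore applies to $\eta\colon\unit\to E:=\EC$, and since $\bar\eta\neq0$ we get $F(E)\neq0$.

Conversely, suppose that $\bar g=0$. As $y$ is rigid, $E\otimes g$ is adjoint to the composite
\[
E\otimes X\otimes y^\vee\xrightarrow{\ E\otimes g\otimes y^\vee\ }E\otimes y\otimes y^\vee\xrightarrow{\ E\otimes\ev\ }E.
\]
This composite vanishes in~$\AC$ by monoidality, hence in~$\cT$ by~\eqref{eq:hom}. So $E\otimes g=0$, and therefore $F(E)\otimes F(g)=0$. Tensoring with the non-zero object $F(E)$ is faithful, so $F(g)=0$.
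\end{proof}

\begin{Cor}
\label{cor:prime}
The ideal $\cB$ is a homological prime.
\end{Cor}

\begin{proof}
Let $\cC$ be as in Lemma~\ref{lem:key} and write an object of $\cC$ as $\im(\hat g)$ with $g$ in~$\cT^c$. Then $\bar g=0$, so $F(g)=0$, so $\im(\hat g)\in\cB$ by~\eqref{eq:B}. Hence $\cC=\cB$.
\end{proof}

\begin{Thm}
\label{thm:summand}
Under Hypothesis~\ref{hyp:F}, the object $\EB$ is a direct summand of~$U(\unit)$, and $U(\unit)$ is pure-injective.
\end{Thm}

\begin{proof}
Take $\cC=\cB$. Any morphism $h\colon\unit\to Y$ fits in an exact triangle $W\xrightarrow{g}\unit\xrightarrow{h}Y\to\Sigma W$. Lemma~\ref{lem:key}, applied to~$g$, says that
\begin{equation}
\label{eq:mono}
\bar h\text{ is a monomorphism}\iff F(h)\text{ is a split monomorphism}.
\end{equation}
In particular $F(\eta)$ has a retraction $r\colon F(\EB)\to\unit$. Let $a\colon\EB\to U(\unit)$ be its adjoint, so that $r=\varepsilon_{\unit}F(a)$. Then $\varepsilon_{\unit}F(a\eta)=\id$, and $\bar a\bar\eta$ is a monomorphism by~\eqref{eq:mono}. Because $\bar\eta$ is essential, $\bar a$ is a monomorphism. Because $\bar E_{\cB}$ is injective, $\bar a$ has a retraction. By~\eqref{eq:hom}, this retraction equals $\bar b$ for some $b\colon U(\unit)\to\EB$, and $ba=\id$. This proves the first claim.

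If $\varphi\colon X\to U(\unit)$ is a phantom, so is $F(\varphi)$, since $\widehat{F\varphi}\cong\hat F(\hat\varphi)$. As $F(X)$ is a coproduct of compact objects, $F(\varphi)=0$, and $\varphi=0$ by adjunction.
\end{proof}

\begin{Rem}
Only the last sentence of the proof uses that the objects of~$\cF$ are coproducts of compacts. Even there one can argue differently: Lemma~\ref{lem:key} for the identity functor of~$\cF$, with $\cC=0$, shows that the phantom $\varepsilon_{\unit}F(\varphi)\colon F(X)\to\unit$ is zero. So the results of this section hold for every non-zero big tt-category $\cF$ in which tensoring with each non-zero object is faithful. We do not know whether this covers any further examples.
\end{Rem}

\section{The residue category as comodules}
\label{sec:comodules}

Let $\hat U\colon\MF\to\cA$ be restriction along $F\colon\cT^c\to\cF^c$. It is right adjoint to~$\hat F$, because $\hat F$ preserves colimits and $\Hom(\hat F\hat x,N)\cong N(Fx)$ for $x\in\cT^c$. It is also exact and colimit-preserving, and the adjunction $F\dashv U$ gives $\hat U(\hat Y)\cong\widehat{UY}$ for $Y\in\cF$, compatibly with units and counits. Hence the comonad $\hat F\hat U$ is the extension $\widehat{FU}$ of the comonad $FU$ to~$\MF$.

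We use Beck's theorem in the following form, dual to~\cite[\S\,VI.7]{ML}: an exact conservative functor between abelian categories that admits a right adjoint is comonadic.

\begin{Thm}
\label{thm:comodules}
Under Hypothesis~\ref{hyp:F}, the functor $\hat F$ induces an equivalence from $\AB$ to the Eilenberg--Moore category of $\widehat{FU}$-comodules in~$\MF$.
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:kernel} we have $\hat F=\bar FQ$, where $\bar F\colon\AB\to\MF$ is exact and kills no non-zero object. So $\bar F$ is conservative.

The quotient $Q$ has a fully faithful right adjoint~$R$, whose essential image consists of the modules $L$ such that $\Hom(-,L)$ inverts every morphism inverted by~$Q$; see~\cite[Chapter~III]{Gab}. Each $\hat UN$ has this property, since $\Hom(-,\hat UN)\cong\Hom(\bar FQ(-),N)$. Thus $\hat U\cong R\bar U$ with $\bar U:=Q\hat U$, and for $P\in\AB$ we have natural bijections
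\[
\Hom(\bar FP,N)\cong\Hom(\hat FRP,N)\cong\Hom(RP,R\bar UN)\cong\Hom(P,\bar UN).
\]
So $\bar F\dashv\bar U$, and $\bar F$ is comonadic by Beck's theorem. Finally, $\hat F\dashv\hat U$ is the composite of $Q\dashv R$ and $\bar F\dashv\bar U$. The counit of $Q\dashv R$ is invertible, so the comonads $\bar F\bar U$ and $\hat F\hat U\cong\widehat{FU}$ are isomorphic.
\end{proof}

\end{document}
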